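\documentclass[a4paper,10pt]{amsart}

\usepackage{amsmath,amssymb}
\usepackage{mathrsfs}
\usepackage{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Oh}{\mathscr{O}}
\newcommand{\E}{\mathscr{E}}
\newcommand{\Sol}{\mathscr{S}}
\newcommand{\Nul}{\mathscr{N}}
\newcommand{\Q}{\mathscr{Q}}
\newcommand{\Op}{\operatorname{Op}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Hom}{\operatorname{Hom}}

\newtheorem{theo}{Theorem}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theo]{Example}

\title[Holomorphic solvability in $\C^2$]{Holomorphic solvability in $\C^2$ depends only on the characteristic directions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
By theorems of Malgrange and Martineau, every non-zero constant coefficient operator $P(\partial)$ is surjective on the holomorphic functions of a convex domain. On general domains of holomorphy Suzuki characterized surjectivity geometrically for operators of order one. We solve the corresponding problem for operators of arbitrary order in two variables: $P(\partial)$ is surjective if and only if, in each characteristic direction, the components of the line sections of the domain are simply connected and form a Hausdorff space. In particular, lower order terms have no influence. The result also holds for square systems and for Riemann domains.
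\end{abstract}

\maketitle

\section{Introduction}

Malgrange \cite{Malgrange} and Martineau \cite{Martineau} proved that for a non-zero polynomial $P$ in $d$ variables the operator $P(\partial)$ is surjective on the space $\Oh(X)$ of holomorphic functions whenever $X\subset\C^d$ is open and convex. This remains true for $\C$-convex $X$. For these domains, and for converse results in which all operators are assumed to be surjective at once, see Pinchuk \cite{Pinchuk}, Znamenskii \cite{Znamenskii} and \cite[Chapter 4]{APS}. On the other hand, Wakabayashi \cite{Wakabayashi} observed that even $\partial/\partial z_1$ can fail to be surjective on a simply connected domain of holomorphy. This raises the problem of describing the domains on which a {\sl given} operator is surjective.

For order one the answer is due to Suzuki \cite{Suzuki}. Let $X$ be a Riemann domain over $\C^d$, i.e.\ a connected complex manifold with a locally biholomorphic map $\pi:X\to\C^d$, and let $v\in\C^d\setminus\{0\}$. A {\sl $v$-leaf} is a component of $\pi^{-1}(\ell)$, where $\ell$ is a complex line with direction $v$. The set $X/v$ of all $v$-leaves, with the quotient topology, is a possibly non-Hausdorff complex manifold spread over $\C^d/\C v$. Suzuki showed that on a domain of holomorphy $X\subset\C^d$ the derivative in direction $v$ is surjective if and only if all $v$-leaves are simply connected and $X/v$ is Hausdorff and Stein. For $d=2$ the Stein condition is automatic. See \cite{Adachi} for further results on first order equations.

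For higher order, Kawai and Takei \cite{KawaiTakei}, \cite{Takei} gave sufficient conditions in terms of bicharacteristics. They allow variable coefficients, but require a strictly pseudoconvex boundary and non-degeneracy assumptions at its characteristic points. For smooth functions on open subsets of $\R^2$, H\"ormander has a complete answer: a non-elliptic operator is surjective on a connected open set precisely when every characteristic line meets that set in an interval \cite[Theorem 10.8.3]{Hoermander2}. To our knowledge no counterpart for $\C^2$ has been available. Suzuki's theorem covers products of first order operators, but it says nothing about an irreducible operator such as $\partial_1\partial_2+1$, the complex form of the Helmholtz operator.

We prove such a counterpart. Let $P$ be an $n\times n$ matrix of polynomials in two variables whose determinant $p$ has degree $m\geq1$ and principal part $p_m$. We call $v\in\C^2\setminus\{0\}$ a {\sl characteristic direction} if $v_1\zeta_1+v_2\zeta_2$ divides $p_m(\zeta)$. These are the directions of the characteristic lines.

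\begin{theo}\label{main}
For a pseudoconvex Riemann domain $X$ over $\C^2$ the following are equivalent.
\begin{itemize}
\item[i)] $P(\partial):\Oh(X)^n\to\Oh(X)^n$ is surjective.
\item[ii)] $p_m(\partial):\Oh(X)\to\Oh(X)$ is surjective.
\item[iii)] For every characteristic direction $v$, all $v$-leaves are simply connected and $X/v$ is Hausdorff.
\end{itemize}
The implication from iii) to i) holds without pseudoconvexity.
\end{theo}

No assumption is made on the boundary of $X$, on its fundamental group, or on the multiplicities of the characteristics. An arbitrary domain has the same holomorphic functions as its envelope of holomorphy, which is a pseudoconvex Riemann domain. Hence Theorem \ref{main} decides surjectivity for every domain in $\C^2$.

The proof rests on the fact that near infinity the curve $p=0$ falls into finitely many parts, one for each characteristic direction, and that each part leads to a problem in one variable. The decomposition of holomorphic solutions along characteristics is familiar from the ramified Cauchy problem \cite{HLW}. The removal of lower order terms by operators of infinite order goes back to Sato, Kawai and Kashiwara \cite{SKK}, and our operators $\Op_c(a)$ are a simple instance of the action of microdifferential operators on holomorphic functions introduced by Bony and Schapira \cite{BonySchapira}. We prove what we need of this calculus.

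In section 2 we split the solutions of the homogeneous equation, modulo entire solutions, along the characteristic directions. Section 3 derives the necessity of iii) from an estimate for integrals along leaves. For multiply connected $X$ the splitting leaves an obstruction with values in the entire solutions, and in section 4 we show how to remove it. Section 5 completes the proof of Theorem \ref{main} and contains examples.

We write $\|f\|_K$ for the supremum of $|f|$ on $K$, and $C$ denotes constants which may change from line to line. Standard facts on Stein manifolds and open Riemann surfaces are taken from \cite{Hoermander1} and \cite{Forster}. In particular, pseudoconvex Riemann domains are Stein.

\section{Splitting at Infinity and Solutions Modulo Entire Functions}

We choose linear coordinates $(x,t)$, with dual variables $(\xi,\tau)$, such that the lines $t=\mathrm{const}$ are not characteristic. After multiplying a row of $P$ by a constant we have
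\[p_m(\xi,\tau)=\prod_{j=1}^r(\tau-\lambda_j\xi)^{m_j}\]
with distinct $\lambda_j\in\C$. The characteristic directions are the multiples of $v_j=(-\lambda_j,1)$, and the characteristic lines are the level sets of $y_j=x+\lambda_jt$. Replacing $x$ by $y_j$, we can make any one of the $\lambda_j$ equal to zero. We regard $x$, $t$ and $y_j$ also as functions on $X$.

\begin{lem}\label{reduction}
There is an $m\times m$ matrix $A(\xi)$ of polynomials with $\det(\tau-A(\xi))=p(\xi,\tau)$ such that, for every $X$, the operator $P(\partial)$ is surjective on $\Oh(X)^n$ if and only if
\[L=\partial_t-A(\partial_x)\]
is surjective on $\Oh(X)^m$.
\end{lem}

{\sc Proof.} For a scalar operator one can take the companion matrix. In general let $\mathscr{R}=\C[\xi,\tau]$ and $M=\mathscr{R}^n/\mathscr{R}^nP$. Since $p$ annihilates $M$ and is monic in $\tau$, the module $M$ is finitely generated over $\C[\xi]$. It is also torsion free over $\C[\xi]$. Indeed, if $aw=uP$ with rows $u,w$ and $0\neq a\in\C[\xi]$, then $pu=aw\operatorname{adj}P$. As $a$ and $p$ are coprime, $a$ divides $u$, so $w\in\mathscr{R}^nP$.

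Thus $M$ is free over $\C[\xi]$. If $A(\xi)$ is the matrix of multiplication by $\tau$ in a basis, then $\tau-A(\xi)$ is a second square presentation matrix of $M$. Both determinants generate the Fitting ideal of $M$ and are monic in $\tau$, so they agree. Both presentations are free resolutions, so the cokernels of $P(\partial)$ and of $L$ are isomorphic to $\operatorname{Ext}^1_{\mathscr{R}}(M,\Oh(X))$.\hfill$\square$\\

From now on we work with $L$ and put $A_j(\xi)=A(\xi)-\lambda_j\xi$.

\begin{lem}\label{splitting}
There are $R\geq1$ and $m\times m$ matrices $\beta_j(\xi,t)$, $1\leq j\leq r$, holomorphic for $|\xi|\geq R/2$ and $t\in\C$, such that the following holds with $\alpha_j(\xi,t)=\beta_j(\xi,-t)$ and $\Pi_j(\xi)=\beta_j(\xi,0)$.
\begin{itemize}
\item[i)] $\sum_j\Pi_j=I$, $\tr\Pi_j=m_j$, and $\alpha_j\beta_j=\beta_j\alpha_j=\Pi_j$.
\item[ii)] $\partial_t\beta_j=A_j\beta_j$ and $\partial_t\alpha_j=-\alpha_jA_j$.
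\item[iii)] $|\beta_j(\xi,t)|\leq C|\xi|^C\exp(C|t||\xi|^{1-1/m})$.
\end{itemize}
\end{lem}

{\sc Proof.} Let $\kappa\geq1$. For large $|\xi|$ the discs $|\tau-\lambda_j\xi|\leq\kappa|\xi|^{1-1/m}$ are disjoint. On their boundary circles $\Gamma_j(\xi)$ we have $|p_m|\geq c\kappa|\xi|^{m-1}$ and $|p-p_m|\leq C|\xi|^{m-1}$, with $c,C>0$ independent of $\kappa$. Fix $\kappa$ with $c\kappa\geq C+1$. Then $|p|\geq1$ on $\Gamma_j(\xi)$, and by Rouch\'e's theorem $\Gamma_j(\xi)$ encloses exactly $m_j$ eigenvalues of $A(\xi)$. Put
\[\beta_j(\xi,t)=\frac1{2\pi i}\int_{\Gamma_j(\xi)}e^{t(\tau-\lambda_j\xi)}(\tau-A(\xi))^{-1}\,d\tau .\]
Then $\Pi_j$ is the spectral projection belonging to these eigenvalues and $\beta_j=e^{tA_j}\Pi_j$. This gives i) and ii), while iii) follows from Cramer's rule.\hfill$\square$\\

By a {\sl symbol} we mean a matrix valued function $a(\xi,t)$, holomorphic for $|\xi|\geq R$ and $t\in\C$, such that
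\[\|a\|_{T,\varepsilon}=\sup\{|a(\xi,t)|e^{-\varepsilon|\xi|};\ |\xi|\geq R,\ t\in T\}<\infty\]
for all compact $T\subset\C$ and all $\varepsilon>0$. Polynomials, $\alpha_j$, $\beta_j$ and products of symbols are symbols. We write $a=\sum_{n\in\Z}a_n(t)\xi^n=a_++a_-$, where $a_+$ contains the terms with $n\geq0$. For $t\in T$ and $n\geq0$, Cauchy's inequalities on the circles of radius $R$ and $\max(R,n/\varepsilon)$ give
\begin{equation}\label{coefficients}
|a_{-n}(t)|\leq e^{\varepsilon R}\|a\|_{T,\varepsilon}R^n,\qquad |a_n(t)|\leq e^{\varepsilon R}\|a\|_{T,\varepsilon}\frac{(e\varepsilon)^n}{n!}.
\end{equation}
Let $0<\eta<\delta$ and $\varepsilon=(\delta-\eta)/e$. We have
\[\sum_{n\geq0}\frac{(n+k)!}{n!}\frac{(\delta-\eta)^n}{\delta^{n+k}}=\frac{k!\,\delta}{\eta^{k+1}},\qquad\sum_{n=1}^kR^n\frac{(k-n)!}{\delta^{k-n}}\leq\frac{k!}{\delta^k}e^{R\delta}.\]
Hence there is a constant $C$, depending only on $R,\delta,\eta$, with
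\begin{equation}\label{basic}
\sum_{n\geq-k}|a_n(t)|\frac{(n+k)!}{\delta^{n+k}}\leq C\|a\|_{T,\varepsilon}\frac{k!}{\eta^k}\qquad(t\in T,\ k\geq0).
\end{equation}

By (\ref{coefficients}) the function
\[\check a(y,t)=\frac1{2\pi i}\int_{|\xi|=R}e^{y\xi}a(\xi,t)\,d\xi=\sum_{n\geq0}a_{-n-1}(t)\frac{y^n}{n!}\]
is entire. For open discs $D,T\subset\C$, a point $c\in D$, and $f$ holomorphic on $D\times T$, we define
\[\Op_c(a)f(y,t)=\sum_{n\geq0}a_n(t)\partial_y^nf(y,t)+\int_c^y\check a(y-s,t)f(s,t)\,ds .\]
By (\ref{basic}) with $k=0$ and small $\delta$, the series converges locally uniformly and defines a local operator. Therefore the definition also makes sense if $D$ is a simply connected Riemann domain over $\C$. With $f_q=\partial_y^qf(c,t)$ we have
\begin{equation}\label{taylor}
\big(\partial_y^k\Op_c(a)f\big)(c,t)=\sum_{n\geq-k}a_nf_{k+n}.
\end{equation}
We write $f\equiv g$ if $f-g$ extends holomorphically to $\C\times T$.

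\begin{lem}\label{calculus}
Let $a,b$ be symbols and let $f$ be holomorphic on $D\times T$.
\begin{itemize}
\item[i)] $\partial_y\Op_c(a)f=\Op_c(\xi a)f$ and $\partial_t\Op_c(a)f=\Op_c(\partial_ta)f+\Op_c(a)\partial_tf$.
\item[ii)] If $f\equiv0$ then $\Op_c(a)f\equiv0$. Moreover, $\Op_c(a)f\equiv\Op_{c'}(a)f$ for $c,c'\in D$.
\item[iii)] $\Op_c(a)\Op_c(b)f\equiv\Op_c(ab)f$.
\end{itemize}
\end{lem}

{\sc Proof.} Part i) follows from (\ref{taylor}). Part ii) follows from the definition, since the difference of the two functions is $\int_c^{c'}\check a(y-s,t)f(s,t)\,ds$.

For iii) we apply (\ref{taylor}) twice. The $k$-th derivative at $y=c$ of the function $\Op_c(ab)f-\Op_c(a)\Op_c(b)f$ equals
\[\sum_{i\geq1}a_{-k-i}\sum_{q\geq0}b_{q+i}f_q ,\]
the rearrangement being justified by (\ref{basic}) and the following estimate. Locally uniformly in $t$ we have $|f_q|\leq Cq!\,\delta^{-q}$ for some $\delta>0$, and $|b_n|\leq C(\delta/2)^n/n!$ for $n\geq 0$. So the inner sum, taken with absolute values, is at most $C(\delta/2)^i/i!$. By (\ref{coefficients}) the whole expression is $O(R^k)$, locally uniformly in $t$. Hence the Taylor series converges on $\C\times T$.\hfill$\square$\\

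Let $\Sol$ be the sheaf of holomorphic solutions of $LU=0$ on $\C^2$, let $\Nul=\Sol(\C^2)$, and let $\E=\Oh(\C)^m$. We regard $\Nul$ as a constant subsheaf of $\Sol$, and $\E$ as a constant subsheaf of the sheaf $\Oh^m$ on $\C$. Put $\Q=\Oh^m/\E$.

If $\varphi(y)$ is holomorphic near $c$ with values in $\C^m$, then $V=\Op_c(\beta_j)\varphi$ satisfies $\partial_tV=A_j(\partial_y)V$ by Lemmas \ref{splitting} ii) and \ref{calculus} i). Consequently
\begin{equation}\label{cylinder}
U(x,t)=\big(\Op_c(\beta_j)\varphi\big)(x+\lambda_jt,t)
\end{equation}
solves $LU=0$ near the line $y_j=c$. For $\varphi\in\E$ and $c=0$, the sum of these solutions over $j$ is an entire solution equal to $\varphi$ on $t=0$. A solution is determined by its restriction to a line $t=t_0$, because $\partial_t^kU=A(\partial_x)^kU$. Thus $U\mapsto U(\cdot,0)$ is an isomorphism of $\Nul$ onto $\E$. By translation, a germ in $\Sol$ at $(x_0,t_0)$ belongs to $\Nul$ as soon as its restriction to $t=t_0$ is entire.

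\begin{prop}\label{retract}
There are homomorphisms of sheaves
\[\Psi_j:\Sol\to y_j^{-1}\Q,\qquad\Phi_j:y_j^{-1}\Q\to\Sol/\Nul\qquad(1\leq j\leq r)\]
such that $\sum_j\Phi_j\Psi_j$ is the quotient map $\Sol\to\Sol/\Nul$.
\end{prop}

{\sc Proof.} By Lemma \ref{calculus} ii), the class of (\ref{cylinder}) modulo $\Nul$ depends neither on $c$ nor on the choice of $\varphi$ in its class modulo $\E$. This defines $\Phi_j$.

Let $U$ be a solution on a set which is a bidisc $D\times T$ in the coordinates $(y_j,t)$. Then $W_j(y,t)=U(y-\lambda_jt,t)$ satisfies $\partial_tW_j=A_j(\partial_y)W_j$. For $Z_j=\Op_c(\alpha_j)W_j$, Lemmas \ref{splitting} and \ref{calculus} give
\[\partial_tZ_j=-\Op_c(\alpha_jA_j)W_j+\Op_c(\alpha_j)\Op_c(A_j)W_j\equiv0 .\]
So the section of $\Q$ over $D$ defined by $Z_j(\cdot,t)$ is independent of $t\in T$. It is also independent of $c$. This defines $\Psi_j$.

Now let $U$ be a germ at $(x_0,t_0)$ and put $c_j=x_0+\lambda_jt_0$. The germ $\sum_j\Phi_j\Psi_jU$ is represented by a solution $U'$ whose restriction to $t=t_0$ is
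\[\sum_j\big(\Op_{c_j}(\beta_j)\Op_{c_j}(\alpha_j)W_j\big)(x+\lambda_jt_0,t_0).\]
By Lemma \ref{calculus} iii), this differs by an entire function of $x$ from
\[\sum_j\big(\Op_{c_j}(\Pi_j)W_j\big)(x+\lambda_jt_0,t_0)=\sum_j\big(\Op_{x_0}(\Pi_j)U\big)(x,t_0)=U(x,t_0).\]
Hence $U'-U\in\Nul$.\hfill$\square$

\section{Integrals Along Characteristic Leaves}

In this section we assume $\lambda_1=0$. The $v_1$-leaves are then the components of the level sets of $x$, and we simply call them leaves.

We call $\delta>0$ {\sl admissible} for a compact set $K\subset X$ if, for every $z\in K$, the closed disc $\{\pi(z)+(h,0);\ |h|\leq\delta\}$ lifts to a disc in $X$ through $z$. We denote the points of the lifted disc by $z+h$, and the union of all these discs by $K^\delta$. This set is compact, and all small $\delta$ are admissible.

For a symbol $a$ and $k\geq0$ let
\[a_{[k]}=\sum_{n\geq-k}a_n(t)\partial_x^{n+k}\]
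be the operator obtained from $(\xi^ka)_+$ by substituting $\partial_x$ for $\xi$. By (\ref{basic}) it acts on holomorphic functions on $X$. For admissible $\delta$ and $0<\eta<\delta$ it satisfies
\begin{equation}\label{truncated}
\|a_{[k]}f\|_K\leq C\|a\|_{t(K),\varepsilon}\,k!\,\eta^{-k}\|f\|_{K^\delta},
\end{equation}
with $C$ and $\varepsilon$ independent of $a$, $k$ and $f$.

\begin{lem}\label{estimate}
Let $L$ be surjective on $\Oh(X)^m$. Let $\gamma$ be a piecewise smooth path in a leaf from $z$ to $z'$, let $\delta$ be admissible for $\{z,z'\}$, and let $0<\eta<\delta$. Then there are $C$ and a compact set $K\subset X$ such that, for all $g\in\Oh(X)$ and $k,l\geq0$,
\[\Big|\int_\gamma\partial_x^{k+l}g\,dt\Big|\leq\Big(\theta\,C^{l+1}\eta^{-k}k!\,l!+C^{k+l+1}(k!+l!)\Big)\|g\|_K .\]
Here $\theta=0$ if $z=z'$, and $\theta=1$ otherwise.
\end{lem}

{\sc Proof.} Write $\alpha=\alpha_1$, $\beta=\beta_1$, $r_k=(\xi^k\alpha)_-$ and $s_l=(\xi^l\beta)_-$. Cauchy's inequalities on $|\xi|=R/2$ show that
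\begin{equation}\label{remainders}
|r_k|\leq CR^k,\qquad|s_l|\leq CR^l
\end{equation}
for $|\xi|\geq R$ and $t$ in a compact set. We have $(\xi^k\alpha)_+A-(\xi^k\alpha A)_+=-(r_kA)_+$ and $\partial_t\alpha=-\alpha A$. Hence every holomorphic $m\times m$ matrix $U$ on $X$ satisfies
\begin{equation}\label{green}
\partial_t(\alpha_{[k]}U)=\alpha_{[k]}LU-(r_kA)_{[0]}U .
\end{equation}
Next we take the part with non-negative powers of $\xi$ in the identity
\[(\xi^k\alpha)_+(\xi^l\beta)_+=(\xi^k\alpha-r_k)(\xi^l\beta-s_l).\]
Since $(r_ks_l)_+=0$, this gives
\begin{equation}\label{product}
\alpha_{[k]}\beta_{[l]}=(\Pi_1)_{[k+l]}-(\alpha s_l)_{[k]}-(r_k\beta)_{[l]}.
\end{equation}

Let $\delta_1$ be admissible for $\gamma$ and put $K_1=\gamma^{\delta_1}\cup\{z,z'\}^\delta$. By the open mapping theorem there are $C$ and a compact set $K_2$ such that every holomorphic matrix $F$ on $X$ can be written as $F=LU$ with $\|U\|_{K_1}\leq C\|F\|_{K_2}$. We integrate (\ref{green}) along $\gamma$. The boundary terms cancel if $z=z'$. By (\ref{truncated}) and (\ref{remainders}) we obtain
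\[\Big|\int_\gamma\alpha_{[k]}F\,dt\Big|\leq C\big(\theta\,k!\,\eta^{-k}+R^k\big)\|F\|_{K_2}.\]

We apply this to $F=\beta_{[l]}(gI)$. For a suitable compact set $K\supset K_1$, (\ref{truncated}) gives $\|F\|_{K_2}\leq C^{l+1}l!\,\|g\|_K$. By (\ref{truncated}) and (\ref{remainders}), the last two operators in (\ref{product}), applied to $gI$, are bounded on $\gamma$ by $C^{k+l+1}(k!+l!)\|g\|_K$. Since $\tr(\Pi_1)_{[k+l]}=m_1\partial_x^{k+l}$, the lemma follows by taking traces.\hfill$\square$

\begin{prop}\label{necessity}
If $X$ is Stein and $L$ is surjective on $\Oh(X)^m$, then all leaves are simply connected and $X/v_1$ is Hausdorff.
\end{prop}

{\sc Proof.} Let $\gamma$ be a closed path in a leaf $\Lambda\subset\{x=x_0\}$ and let $g\in\Oh(X)$. Lemma \ref{estimate} with $l=k$, applied to $(x-x_0)^{2k}g$, gives
\[(2k)!\,\Big|\int_\gamma g\,dt\Big|\leq C^{k+1}k!\]
for all $k$, with $C$ depending on $g$. Thus $\int_\gamma g\,dt=0$. Since $\Lambda$ is a closed submanifold of the Stein manifold $X$, every holomorphic $1$-form on $\Lambda$ is of the form $g\,dt$ with $g\in\Oh(X)$. Hence all these forms are exact. For an open Riemann surface this means $H^1(\Lambda,\C)=0$, and as $\pi_1(\Lambda)$ is free, $\Lambda$ is simply connected.

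Suppose now that two different leaves have no disjoint neighbourhoods in $X/v_1$. They lie in the same level set of $x$, say $x=0$. Choose points $z,z'$ on them and $\delta$ such that $2\delta$ is admissible for $\{z,z'\}$. Let $G$ be the set of all $h$ with $|h|<2\delta$ for which $z+h$ and $z'+h$ lie on the same leaf. Then $G$ is open and $0\in\overline G\setminus G$. Take $h_0\in G$ with $|h_0|<\delta$, and let $D\subset G$ be the largest open disc with centre $h_0$. Its radius is at most $|h_0|<\delta$, and it has a boundary point $h_1\notin G$ with $|h_1|<2\delta$.

For $g\in\Oh(X)$ and $h\in D$ put
\[J(h)=\int_{z+h}^{z'+h}g\,dt ,\]
where we integrate in the leaf. As the leaves are simply connected, $J$ is well defined and holomorphic. If $\gamma$ joins $z+h_0$ to $z'+h_0$ in their leaf, then $J^{(N)}(h_0)=\int_\gamma\partial_x^Ng\,dt$. Let $0<\eta<\delta$ and $0<\varepsilon<1$. We apply Lemma \ref{estimate} with $l=\lfloor\varepsilon N\rfloor$ and $k=N-l$. Since $k!\,l!\leq N!$, we get
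\[\frac{|J^{(N)}(h_0)|}{N!}\leq\Big(C^{l+1}\eta^{-k}+C^{N+1}\Big(\frac1{l!}+\frac1{k!}\Big)\Big)\|g\|_K ,\]
with $C$ independent of $\varepsilon$. So the Taylor series of $J$ at $h_0$ has radius of convergence at least $C^{-\varepsilon}\eta^{1-\varepsilon}$. Letting $\varepsilon\to0$ and then $\eta\to\delta$, we see that this radius is at least $\delta$. In particular, $J$ is bounded on $D$ for every $g\in\Oh(X)$.

Since $X$ is Stein, there is $f\in\Oh(X)$ which equals $1$ on the leaf through $z'+h_1$ and $0$ on all other leaves in $\{x=h_1\}$. Then $\partial_tf$ vanishes on $\{x=h_1\}$, so $\partial_tf=(x-h_1)g$ with $g\in\Oh(X)$. For this $g$,
\[(h-h_1)J(h)=f(z'+h)-f(z+h)\to1\qquad\text{as }h\to h_1,\ h\in D.\]
This contradicts the boundedness of $J$.\hfill$\square$

\section{Functions with Prescribed Periods}

Let $Y$ be a Riemann domain over $\C$ with projection $y$ and a base point $o$ with $y(o)=0$. Let $\tilde Y$ be its universal covering, with base point $\tilde o$. The group $H=H_1(Y,\Z)$ is free abelian with an at most countable basis.

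We denote by $M(Y)$ the space of all $\varphi\in\Oh(\tilde Y)^m$ such that, for every $\gamma\in\pi_1(Y,o)$,
\[\varphi\circ\gamma-\varphi=c_\gamma(\varphi)\circ y\qquad\text{with some }c_\gamma(\varphi)\in\E .\]
The {\sl periods} $c_\gamma(\varphi)$ are additive in $\gamma$, so they define an element of $\Hom(H,\E)$. Every element of $\Hom(H,\E)=H^1(Y,\E)$ arises in this way, because $H^1(Y,\Oh)=0$. With the topology of locally uniform convergence of $\varphi$ and of each of its periods, $M(Y)$ is a Fr\'echet space.

Let $a$ be a symbol and $\varphi\in M(Y)$. Splitting the path from $\tilde o$ to $\gamma(w)$ at $\gamma(\tilde o)$, we see that for each $t$ the function $\Op_{\tilde o}(a)\varphi$ belongs to $M(Y)$, with periods
\begin{equation}\label{periods}
c_\gamma\big(\Op_{\tilde o}(a)\varphi\big)=\Op_0(a)c_\gamma(\varphi)+\int_\gamma\check a(\,\cdot-y,t)\,\varphi\,dy .
\end{equation}
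Here the integral is taken along the lift of $\gamma$ which starts at $\tilde o$. The right-hand side is also entire in $t$.

Fix an $m\times m$ symbol $\Pi$ which does not depend on $t$, and put
\[T_\gamma\varphi=c_\gamma(\Op_{\tilde o}(\Pi)\varphi).\]
The maps $T_\gamma:M(Y)\to\E$ are continuous and additive in $\gamma\in H$. For $\nu\in\E'$ let $\hat\nu$ be its Fourier--Borel transform, i.e.\ the row of entire functions with $\hat\nu(\xi)u=\nu(e^{\xi\,\cdot}u)$ for $u\in\C^m$. It determines $\nu$.

\begin{lem}\label{dual}
For every continuous seminorm $\sigma$ on $M(Y)$ there is a finitely generated subgroup $H_\sigma\subset H$, trivial for $\sigma=0$, with the following property. If finitely many $\gamma_i\in H$ and $\nu_i\in\E'$ satisfy
\begin{equation}\label{dominated}
\Big|\sum_i\nu_i(T_{\gamma_i}\varphi)\Big|\leq\sigma(\varphi)\qquad(\varphi\in M(Y)),
\end{equation}
then $\sum_i\chi(\gamma_i)\hat\nu_i\Pi=0$ for every homomorphism $\chi:H\to\C$ vanishing on $H_\sigma$.
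\end{lem}

{\sc Proof.} Fix a smooth triangulation of $Y$ with $o$ as a vertex. We call a finite connected subcomplex $K\ni o$ {\sl full} if $Y\setminus K$ has no relatively compact component. The set $\{o\}$ is full, and every compact set lies in a full subcomplex. For full $K$ we have $H_2(Y,K;\C)=0$, so $H_1(K,\C)\to H_1(Y,\C)$ is injective. We also use Bishop's theorem \cite{Bishop}: a continuous function on a full $K$ which is holomorphic in the interior is a uniform limit of functions in $\Oh(Y)$.

For a connected subcomplex $K\ni o$, let $H_K$ be the image of $H_1(K,\Z)$ in $H$, and let $\tilde K$ be the component through $\tilde o$ of the preimage of $K$. Choose a full $K$ so large that $\sigma$ is dominated by the supremum of $|\varphi|$ on a compact subset of $\tilde K$, together with finitely many seminorms of periods $c_\gamma(\varphi)$ with $\gamma\in H_K$. For $\sigma=0$ take $K=\{o\}$. We put $H_\sigma=H_K$.

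{\sl Choice of loops.} Assume (\ref{dominated}), and take a full $\Gamma\supset K$ with all $\gamma_i\in H_\Gamma$. Suppose that $\Gamma$ has a triangle outside $K$. Since $K$ is full, this triangle is joined to the exterior of $\Gamma$ by a chain of adjacent triangles which crosses no edge of $K$. Hence some triangle of $\Gamma$ outside $K$ has a free edge outside $K$. Removing the open triangle and this open edge changes neither fullness nor $H_\Gamma$. So we may assume that $\Gamma$ consists of $K$ and finitely many further edges and vertices.

Using a maximal tree in $\Gamma/K$, we find open oriented edges $e_1,\ldots,e_s$ outside $K$ such that $\Gamma_0=\Gamma\setminus\bigcup_le_l$ deformation retracts onto $K$. Let $\omega_l$ be a loop at $o$ which runs once through $e_l$ and otherwise stays in $\Gamma_0$. Then $H_1(\Gamma,\Z)$ is the direct sum of $H_1(K,\Z)$ and the groups $\Z\omega_l$. In $\E'\otimes_\Z H$ we can therefore write
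\[\sum_i\nu_i\otimes\gamma_i=\vartheta+\sum_{l=1}^s\mu_l\otimes\omega_l,\qquad\vartheta\in\E'\otimes H_K,\quad\mu_l\in\E'.\]
The left-hand side of (\ref{dominated}) depends only on this tensor, and $\sum_i\chi(\gamma_i)\nu_i=\sum_l\chi(\omega_l)\mu_l$. So it suffices to prove $\hat\mu_l\Pi=0$ for each $l$.

{\sl Test functions.} Fix $l$. As $\Gamma$ is full, there is a homomorphism $\chi_l:H\to\C$ which vanishes on $H_K$ and on $\omega_k$ for $k\neq l$, and which satisfies $\chi_l(\omega_l)=1$. Let $c\in\E$. Let $\psi_0$ be a continuous $\C^m$-valued function on $\overline{e_l}$ which equals $0$ at the initial vertex and $c\circ y$ at the terminal vertex.

We define $\psi$ on $\tilde\Gamma$ by continuation along paths in $\Gamma$ from $o$. We start with $0$, we add $\psi_0$ while running through $e_l$, and outside $e_l$ we keep the multiple of $c\circ y$ that has been reached. For a loop $\gamma$ in $\Gamma$, the algebraic number of passages through $e_l$ is $\chi_l(\gamma)$, and this vanishes if $\gamma$ is contractible in $Y$. Hence $\psi$ is a well defined continuous function on $\tilde\Gamma$. It vanishes on $\tilde\Gamma_0$ and on the lifts from $\tilde o$ of the loops $\omega_k$ with $k\neq l$. Moreover, $\psi\circ\gamma-\psi=\chi_l(\gamma)\,c\circ y$ for loops $\gamma$ in $\Gamma$.

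Choose $\varphi_0\in M(Y)$ with periods $\chi_l(\gamma)c$. Then $\psi-\varphi_0$ descends to a continuous function on $\Gamma$. It is holomorphic in the interior of $\Gamma$, because this interior lies in $K$. By Bishop's theorem there are $\varphi_q\in\varphi_0+\Oh(Y)^m$ which converge to $\psi$ uniformly on $\tilde\Gamma$ as $q\to\infty$. They all have the periods $\chi_l(\gamma)c$. Consequently $\sigma(\varphi_q)\to0$. By (\ref{periods}), also $T_\gamma\varphi_q\to0$ for $\gamma\in H_K$ and for $\gamma=\omega_k$ with $k\neq l$. Passing to the limit in (\ref{dominated}), we obtain
\begin{equation}\label{tested}
\mu_l\big(\Op_0(\Pi)c\big)+\int_{\omega_l}b(y)\,\psi\,dy=0,
\end{equation}
where $b$ is the row of entire functions
\[b(y)=\frac1{2\pi i}\int_{|\xi|=R}e^{-y\xi}\hat\mu_l(\xi)\Pi(\xi)\,d\xi .\]

First take $c=0$. Then $\psi_0$ is an arbitrary continuous function on $\overline{e_l}$ vanishing at the end points, and (\ref{tested}) shows that $b=0$ on the arc $y(e_l)$. Hence $b=0$ everywhere, which means $(\hat\mu_l\Pi)_-=0$. Now (\ref{tested}) gives $\mu_l(\Op_0(\Pi)c)=0$ for all $c\in\E$. For $c(y)=u\,y^k/k!$ with $u\in\C^m$, formula (\ref{taylor}) shows that this number is the coefficient of $\xi^k$ in $\hat\mu_l\Pi u$. Thus $(\hat\mu_l\Pi)_+=0$ as well.\hfill$\square$\\

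We now consider $r$ pointed Riemann domains $Y_1,\ldots,Y_r$ as above, whose first homology groups are identified with one group $H$. Let $T^j_\gamma:M(Y_j)\to\E$ be the maps belonging to $Y_j$ and the symbol $\Pi_j$ of Lemma \ref{splitting}.

\begin{prop}\label{monodromy}
The map
\[T:\bigoplus_{j=1}^rM(Y_j)\to\Hom(H,\E),\qquad T(\varphi_1,\ldots,\varphi_r)(\gamma)=\sum_jT^j_\gamma\varphi_j,\]
is surjective.
\end{prop}

{\sc Proof.} Let $\gamma_1,\gamma_2,\ldots$ be a finite or infinite basis of $H$. It identifies $\Hom(H,\E)$ with a product of copies of $\E$. This is a Fr\'echet space with dual $\E'\otimes H$. Let $H_N$ be the span of $\gamma_1,\ldots,\gamma_N$, and let $T_N$ be the composition of $T$ with the projection onto the first $N$ factors.

We first show that $T_N$ has closed range. Represent $\gamma_1,\ldots,\gamma_N$ by loops in each $Y_j$. The two terms in (\ref{periods}) give a decomposition $T_N=T_N'+T_N''$. The map
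\[T_N'(\varphi_1,\ldots,\varphi_r)=\Big(\sum_j\Op_0(\Pi_j)c_{\gamma_i}(\varphi_j)\Big)_{i\leq N}\]
is surjective, because $\sum_j\Pi_j=I$ and we may give all $\varphi_j$ the same prescribed periods. The map $T_N''$ sends the neighbourhood of zero defined by $|\varphi_j|\leq1$ on the lifted loops to a bounded subset of $\E^N$. So $T_N''$ is compact by Montel's theorem. By a theorem of L.~Schwartz \cite{Schwartz}, the sum of a continuous linear surjection and a compact map between Fr\'echet spaces has closed range. Thus $T_N$ has closed range.

Next let $\sigma=\sum_j\sigma_j$, where $\sigma_j$ is a continuous seminorm on $M(Y_j)$, and let $B_\sigma$ be the set of linear forms dominated by $\sigma$. Choose $N$ such that $H_N$ contains all the groups $H_{\sigma_j}$ of Lemma \ref{dual}. Suppose that $\vartheta=\sum_i\nu_i\otimes\gamma_i$ satisfies $T^t\vartheta\in B_\sigma$. For $i>N$, Lemma \ref{dual} with the $i$-th coordinate function as $\chi$ gives $\hat\nu_i\Pi_j=0$ for every $j$. Summing over $j$, we get $\nu_i=0$. Hence $\vartheta\in\E'\otimes H_N$.

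For $\sigma=0$ we can take $N=0$, so $T^t$ is injective and $T$ has dense range. For general $\sigma$ we have shown that
\[\operatorname{ran}T^t\cap B_\sigma=\operatorname{ran}T_N^t\cap B_\sigma .\]
A continuous linear map between Fr\'echet spaces has closed range if and only if its transpose has weak$^*$ closed range \cite[IV.7.7]{Schaefer}. So the displayed set is weak$^*$ closed for every $\sigma$. By the Krein--\v{S}mulian theorem \cite[IV.6.4]{Schaefer}, $\operatorname{ran}T^t$ is weak$^*$ closed. Therefore $T$ has closed range, and it is surjective.\hfill$\square$

\section{Proof of Theorem \ref{main}}

We recall one fact from sheaf theory \cite[Proposition 3.3.9 and Remark 3.3.10]{KS}. If $q:X\to Y$ is a surjective submersion of manifolds with contractible fibres, then for every sheaf $\mathscr F$ of abelian groups on $Y$ the natural maps
\begin{equation}\label{vietoris}
H^k(Y,\mathscr F)\to H^k(X,q^{-1}\mathscr F)
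\end{equation}
are bijective.\\

{\sc Proof of Theorem \ref{main}.} Since $p_m$ has the same characteristic directions as $P$, it is enough to prove the equivalence of i) and iii). By Lemma \ref{reduction} we may replace $P(\partial)$ by $L$. That i) implies iii) is Proposition \ref{necessity}, applied to each characteristic direction in turn.

Now let $X$ be any Riemann domain over $\C^2$ satisfying iii). We use the same letters for the sheaves of section 2 and for their inverse images on $X$. The operator $p(\partial)$ is surjective on germs by the Cauchy--Kovalevskaya theorem. The same holds for $L$, because $(\tau-A)\operatorname{adj}(\tau-A)=pI$. So the sequence of sheaves
\[0\to\Sol\to\Oh^m\stackrel{L}{\longrightarrow}\Oh^m\to0\]
is exact, and it suffices to show $H^1(X,\Sol)=0$.

By iii), $Y_j=X/v_j$ is a Riemann domain over $\C$, with projection induced by $y_j$. The quotient map $q_j:X\to Y_j$ is a surjective submersion. Its fibres are simply connected open Riemann surfaces, hence contractible. Applying (\ref{vietoris}) with $k=1$ to all constant sheaves, we see that $q_j$ identifies $H=H_1(X,\Z)$ with $H_1(Y_j,\Z)$.

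On the open Riemann surface $Y_j$ we have $H^1(Y_j,\Oh^m)=0$ and $H^2(Y_j,\E)=0$, the sheaf $\E$ being constant. Hence $H^1(Y_j,\Q)=0$, and (\ref{vietoris}) gives $H^1(X,y_j^{-1}\Q)=0$. By Proposition \ref{retract}, the map $H^1(X,\Sol)\to H^1(X,\Sol/\Nul)$ factors through the direct sum of these groups, so it is zero. Therefore
\[\Hom(H,\Nul)=H^1(X,\Nul)\to H^1(X,\Sol)\]
is surjective. A homomorphism $\rho:H\to\Nul$ is mapped to zero if there is a solution $U$ of $LU=0$ on the universal covering $\tilde X$ with
\begin{equation}\label{goal}
U\circ\gamma-U=\rho(\gamma)\qquad(\gamma\in\pi_1(X)).
\end{equation}
It remains to find such a $U$ for every $\rho$.

After a translation we may assume that the base point of $X$ lies over the origin. Let $o_j$ be its image in $Y_j$, and let $\tilde q_j:\tilde X\to\tilde Y_j$ be the lift of $q_j$ which preserves base points. By Proposition \ref{monodromy} there are $\varphi_j\in M(Y_j)$ with
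\[\sum_jT^j_\gamma\varphi_j=\rho(\gamma)(\cdot,0)\qquad(\gamma\in H).\]
For $z\in\tilde X$ put
\[U(z)=\sum_j\big(\Op_{\tilde o_j}(\beta_j)\varphi_j\big)\big(\tilde q_j(z),t(z)\big).\]
As in (\ref{cylinder}), each summand solves the homogeneous equation. By (\ref{periods}), $U\circ\gamma-U$ is the pull-back of an entire solution. Since $\beta_j(\xi,0)=\Pi_j(\xi)$ and $y_j=x$ for $t=0$, the restriction of this solution to $t=0$ is $\sum_jT^j_\gamma\varphi_j$. An element of $\Nul$ is determined by that restriction, so (\ref{goal}) holds.\hfill$\square$\\

If $X\subset\C^2$ and all lines with direction $v$ meet $X$ in connected sets, then $X/v$ is an open subset of $\C$. So $P(\partial)$ is surjective whenever every characteristic line meets $X$ in a connected and simply connected set, or not at all. The first example shows that the domain itself need not be simply connected.

\begin{example}
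Let $X=\{z\in\C^2;\ |z_1z_2-1|<1\}$. This is a domain of holomorphy with the homotopy type of a circle. Lines parallel to a coordinate axis meet $X$ in discs or not at all. For $a\neq0$, the line $z_2=az_1+b$ meets $X$ in the set $|az_1^2+bz_1-1|<1$. This set is connected if $|1+b^2/(4a)|<1$ and has two components otherwise. Hence $X/v$ is not Hausdorff for $v=(1,a)$. By Theorem \ref{main}, $P(\partial)$ is surjective on $X$ if and only if $p_m$ is a monomial. For instance, $\partial_1\partial_2+1$ and $\partial_1^2-\partial_2$ are surjective, while $\partial_1^2+\partial_2^2+1$ is not.
\end{example}

In contrast to H\"ormander's theorem in $\R^2$, the characteristic sections may be disconnected.

\begin{example}
Let $X=\{z\in\C^2;\ |z_2^2-z_1|<1,\ |z_1|>2\}$ and $v=(0,1)$. Every line with direction $v$ which meets $X$ does so in two simply connected components. The space $X/v$ is the connected double covering of $\{|z_1|>2\}$, so it is Hausdorff. Hence the heat operator $\partial_1-\partial_2^2$ is surjective on $\Oh(X)$.
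\end{example}

Theorem \ref{main} is restricted to two variables. In three variables the leaf space need not be Stein, as is known from the work of Wakabayashi and Suzuki, and then condition iii) is insufficient already for order one. We close with a simple instance.

\begin{example}
Let $X=\{z\in\C^3;\ \operatorname{Re}(z_1z_2+z_3)>0\}$. This is a domain of holomorphy, and all lines parallel to the $z_1$-axis meet it in convex sets. Suppose that $u\in\Oh(X)$ solves $\partial_1u=1/(z_1z_2+z_3)$. Then $h=z_2u-\log(z_1z_2+z_3)$ does not depend on $z_1$. It is therefore a holomorphic function of $(z_2,z_3)$ on the set where $z_2\neq0$ or $\operatorname{Re}z_3>0$. The coefficients of negative powers in its Laurent expansion in $z_2$ are entire in $z_3$ and vanish for $\operatorname{Re}z_3>0$. So $h$ extends to an entire function, which contradicts $h(0,z_3)=-\log z_3$.
\end{example}

\end{document}
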